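\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{claim}{Claim}

\newcommand{\claw}{K_{1,3}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\sm}{\setminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A reduction to line graphs for Hamilton-connectedness\\
in claw-free graphs with forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\Gamma_i$ consist of two disjoint triangles and a path of length $i$
between them. Kabela, Ryj\'a\v{c}ek, Skyvov\'a and Vr\'ana reduced
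Hamilton-connectedness of 3-connected $\{\claw,\Gamma_3\}$-free graphs to line
graphs of multigraphs by a computer-assisted argument. We give such a reduction
for all $\Gamma_i$ with $i\geq1$, and in fact for every connected graph that
can form a forbidden pair with the claw. One reduction serves all these graphs
simultaneously. It preserves the order, applies also to hamiltonicity, and is
proved without a computer.

In particular, the last open case in the characterization of forbidden pairs
for Hamilton-connectedness, the pair $\{\claw,\Gamma_5\}$, is equivalent to its
restriction to line graphs of multigraphs. We do not settle this restricted
problem.
\end{abstract}

\section{Terminology and notation}

Graphs are finite and simple, while multigraphs may have parallel edges.
Undefined terms are as in \cite{BM08}. The subgraph induced by a set $M$ is
$\la M\ra$, and $N(x)$, $N[x]$ are the open and the closed neighborhood of $x$.
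A \emph{clique} is a set of pairwise adjacent vertices. A vertex $x$ is
\emph{simplicial} if $N(x)$ is a clique, and \emph{locally $k$-connected} if
$\la N(x)\ra$ is $k$-connected. Vertices with equal closed neighborhoods are
\emph{twins}. Two disjoint sets are \emph{complete} to each other if all edges
between them are present, \emph{anticomplete} if none is, and \emph{mixed}
otherwise. A graph is \emph{Hamilton-connected} if every two of its vertices
are the ends of a hamiltonian path.

A graph is \emph{$\cF$-free} if none of its induced subgraphs is isomorphic to
a member of $\cF$. We write $(c;u,v,w)$ for an induced \emph{claw} $\claw$ with
center $c$. The path on $i$ vertices is $P_i$. Attaching disjoint paths of
lengths $i,j,k$ to the three vertices of a triangle gives $N_{i,j,k}$. We set
$B_{i,j}=N_{i,j,0}$ and $Z_i=N_{i,0,0}$, and call $N_{1,1,1}$ the \emph{net}.
For $i\geq1$, the graph $\Gamma_i$ consists of two disjoint triangles and a
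path of length $i$ between them.

Let $\cT$ be the class of connected claw-free graphs in which every cycle is a
triangle and no two triangles share a vertex. It contains all the graphs $P_i$,
$Z_i$, $B_{i,j}$, $N_{i,j,k}$ and $\Gamma_i$. We write $\cT(G)$ for the set of
members of $\cT$ that occur in $G$ as induced subgraphs. We use the following
simple facts without further comment.
\begin{itemize}
\item Members of $\cT$ have maximum degree at most 3.
\item Members of $\cT$ on at most four vertices are induced subgraphs of the
net.
\item In a member of $\cT$ on at least four vertices, two twins have exactly
one further neighbor, and no three vertices are twins.
\end{itemize}

\section{Introduction}

The pairs of connected forbidden subgraphs that force a 3-connected graph to be
Hamilton-connected are now almost completely known. One member of the pair is
the claw. Let $W$ be the Wagner graph, that is, the 8-cycle with its four long
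diagonals, and let $W^+$ be $W$ with one pendant edge added at each vertex.
The line graph $L(W^+)$ has 20 vertices, and it is 3-connected but not
Hamilton-connected.

\begin{known}\label{known}
A 3-connected $\{\claw,X\}$-free graph $G$ is Hamilton-connected in each of the
following cases:
\begin{enumerate}
\item[$(i)$] $X=\Gamma_1$ \cite{BFHTV02} or $X=\Gamma_3$ \cite{KRSV2};
\item[$(ii)$] $X=P_9$ \cite{BGHJFW14};
\item[$(iii)$] $X=Z_7$ and $G\not\simeq L(W^+)$ \cite{RV21};
\item[$(iv)$] $X=B_{i,j}$ with $i+j\leq7$ \cite{RV23};
\item[$(v)$] $X=N_{i,j,k}$ with $i+j+k\leq7$ \cite{LRVXY1,LRVXY2,LXL21}.
\end{enumerate}
\end{known}

One candidate remains, namely $X=\Gamma_5$, either for graphs of order at least
21 or with $L(W^+)$ as the only exception (see \cite{KRSV1,RV23}).

The recent proofs in this area begin by passing to line graphs with a closure
operation. For paths and generalized nets this is possible because the closure
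cannot create the forbidden graph (see \cite{BRF99,LRVXY1}). The graphs
$\Gamma_i$ are harder, since a closure shortens induced paths and can thus turn
$\Gamma_{i+1}$ into $\Gamma_i$. For $i=3$ the difficulty was overcome by
Kabela, Ryj\'a\v{c}ek, Skyvov\'a and Vr\'ana. Their \emph{$\Gamma_3$-closure}
preserves $\Gamma_3$-freeness and (non-)Hamilton-connectedness by definition,
and they proved the following with the help of a computer.

\begin{known}[\cite{KRSV1}]\label{closure}
Every $\Gamma_3$-closure of a 3-connected $\{\claw,\Gamma_3\}$-free graph is a
line graph of a multigraph.
\end{known}

Their proof depends on the length 3, and we know of no such reduction for any
$\Gamma_i$ with $i\geq4$. We obtain one for all of $\cT$. The following
statements are immediate consequences of our main result,
Theorem~\ref{main}.

\begin{theorem}\label{family}
Let $\cF\subseteq\cT$. If some 3-connected $(\{\claw\}\cup\cF)$-free graph of
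order $n$ is not Hamilton-connected, then some 3-connected $\cF$-free line
graph of a multigraph, also of order $n$, is not Hamilton-connected. The same
holds with ``hamiltonian'' in place of ``Hamilton-connected''.
\end{theorem}

\begin{corollary}\label{gamma5}
Each of the following statements is true if and only if it is true for line
graphs of multigraphs.
\begin{enumerate}
\item[$(i)$] Every 3-connected $\{\claw,\Gamma_5\}$-free graph of order at
least 21 is Hamilton-connected.
\item[$(ii)$] Every 3-connected $\{\claw,\Gamma_5\}$-free graph other than
$L(W^+)$ is Hamilton-connected.
\end{enumerate}
\end{corollary}

The class $\cT$ covers the whole range relevant to forbidden pairs. Indeed,
take a 3-connected nonhamiltonian cubic graph of large girth \cite{K96} and
replace each vertex by a triangle. The result is 3-connected, claw-free and
nonhamiltonian, and all its small connected induced subgraphs lie in $\cT$.
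So a connected graph outside $\cT$ cannot form a forbidden pair with the claw.

Our first step, the removal of 5-wheels by local completions, extends the
corresponding step of \cite{KRSV1}. After that we use the Chudnovsky--Seymour
description of quasi-line graphs, and replace each strip by a piece of a line
graph in which the two ends are at the same distance. Passing from quasi-line
graphs to line graphs through strips is a familiar method in coloring (see, for
example, \cite{CKPS13}), and squares of paths play a role related to ours in
the M-closure of Ryj\'a\v{c}ek and Vr\'ana \cite{RV11}. The resulting line
graph has the same order as the original graph, but it need not contain it.

Section~\ref{prelim} lists the results we use, Section~\ref{reduction} contains
the main theorem and its proof, and Section~\ref{remarks} describes what
remains open.

\section{Preliminaries}\label{prelim}

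\subsection{Local completions and nets}

The \emph{local completion} $G^*_x$ arises from $G$ by making $N(x)$ a clique.
It is claw-free whenever $G$ is.

\begin{known}[\cite{R97,RV10}]\label{completion}
Let $x$ be a locally 2-connected vertex of a claw-free graph $G$. If $G^*_x$ is
hamiltonian, then so is $G$. If $G^*_x$ is Hamilton-connected, then so is $G$.
\end{known}

\begin{known}[\cite{S91}]\label{shepherd}
Every 3-connected claw-free graph without an induced net is Hamilton-connected.
\end{known}

\begin{known}[\cite{F93}]\label{fouquet}
In a connected claw-free graph with three pairwise nonadjacent vertices, the
neighborhood of each vertex is a union of two cliques or contains an induced
$C_5$.
\end{known}

\subsection{Quasi-line graphs and strips}

A graph is \emph{quasi-line} if every neighborhood is a union of two cliques.
A graph is a \emph{fuzzy circular interval graph} if there are a map $\varphi$
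from its vertices to a circle and a set of closed arcs, called intervals, with
the following properties.
\begin{itemize}
\item No interval contains another, and no point is an end of two intervals.
\item If $u,v$ are adjacent, then some interval contains $\varphi(u)$ and
$\varphi(v)$.
\item If $u,v$ are nonadjacent, then $\varphi(u)\neq\varphi(v)$, and these two
points are the ends of every interval containing both.
\end{itemize}
With a line in place of the circle we get the \emph{fuzzy linear interval
graphs}. The nonempty preimages of points, taken from left to right, partition
such a graph into cliques $V_0,\dots,V_{m+1}$, called \emph{classes}, such that
\begin{enumerate}
\item[(S1)] if there is an edge between $V_i$ and $V_j$, $i<j$, then $V_{i'}$
is complete to $V_{j'}$ whenever $i\leq i'<j'\leq j$ and $(i',j')\neq(i,j)$;
\item[(S2)] each class is mixed with at most one other class.
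\end{enumerate}
Conversely, such a partition gives a representation. Place $V_i$ at the point
$i$. For each maximal $[i,j]$ with an edge between $V_i$ and $V_j$, take
$[i,j]$ if the pair is mixed and a slightly larger interval if it is not. Put a
short interval around each class that is still uncovered.

Let $S^+$ be a fuzzy linear interval graph with $V_0=\{z_A\}$,
$V_{m+1}=\{z_B\}$ and $m\geq1$. Put $S=V_1\cup\dots\cup V_m$,
$A=N(z_A)\cap S$ and $B=N(z_B)\cap S$. We call $(S,A,B)$, with the edges of
$S^+$ inside $S$, a \emph{strip} with \emph{ends} $A$ and $B$. The ends may be
empty. If $V_0$ is mixed with $V_j$, we split $V_j$ into $V_j\cap A$ followed
by $V_j\sm A$, which preserves (S1) and (S2). We treat $V_{m+1}$ in the same
way. So we always assume that $A$ is the union of an initial, and $B$ of a
terminal, segment of $V_1,\dots,V_m$. Both are cliques by (S1).

To form a \emph{composition} of disjoint strips, divide all their ends into
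groups and make the union of each group a clique. These cliques are the
\emph{hubs}. Every composition is claw-free. If all strips are single vertices,
then each vertex lies in at most two hubs and each edge lies in a hub, so the
composition is a line graph of a multigraph.

\begin{known}[\cite{CS05,CS12}]\label{structure}
Every connected quasi-line graph is a fuzzy circular interval graph or a
composition of strips.
\end{known}

The description of compositions by hubs is taken from \cite{CKPS13}. We include
the short proof of the following standard fact.

\begin{lemma}\label{netfree}
A fuzzy circular interval graph contains no induced net.
\end{lemma}

\begin{proof}
Consider an induced net with triangle $a_1a_2a_3$ and pendant edges $a_ib_i$.
If two vertices have the same image, then this point is an end of at most one
interval, and each vertex adjacent to exactly one of the two is mapped to the
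other end of that interval. Hence $\varphi(a_1)=\varphi(a_2)$ would give
$\varphi(b_1)=\varphi(b_2)$, which is impossible, and
$\varphi(a_1)=\varphi(b_1)$ would give $\varphi(a_2)=\varphi(a_3)$. So the six
images are distinct.

By symmetry, we may assume that the clockwise arcs from $\varphi(a_1)$ to
$\varphi(b_1)$ and from $\varphi(a_2)$ to $\varphi(b_2)$ each lie in an
interval, and then that the clockwise arc from $\varphi(a_1)$ to $\varphi(a_2)$
does too. One of $\varphi(b_1),\varphi(a_2)$ is now interior to an interval
containing the other. Thus $b_1$ is adjacent to $a_2$, a contradiction.
\end{proof}

\section{The reduction}\label{reduction}

Throughout this section, $\Pi$ is one of the properties ``hamiltonian'' and
``Hamilton-connected''. Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a 3-connected claw-free graph without the property $\Pi$. Then there
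is a line graph $G'$ of a multigraph such that
\begin{enumerate}
\item[$(i)$] $G'$ is 3-connected and $|V(G')|=|V(G)|$,
\item[$(ii)$] $G'$ does not have the property $\Pi$,
\item[$(iii)$] $\cT(G')\subseteq\cT(G)$,
\item[$(iv)$] $G'\simeq L(W^+)$ only if $G\simeq L(W^+)$.
\end{enumerate}
\end{theorem}

The proof uses three operations, each of which preserves $(i)$--$(iii)$:
\begin{itemize}
\item local completion at the center of a 5-wheel
(Proposition~\ref{wheel});
\item completion of one side of a clique separation (Proposition~\ref{join});
\item replacement of a strip (Proposition~\ref{replace}).
\end{itemize}
We then show that a graph to which none of them applies is a line graph of a
multigraph.

\begin{proposition}\label{wheel}
Let $G$ be claw-free and let $\la N(x)\ra$ contain an induced 5-cycle $C$. Then
$x$ is locally 2-connected and $\cT(G^*_x)\subseteq\cT(G)$.
\end{proposition}

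\begin{proof}
Adjacency refers to $G$ unless stated otherwise. Put $K=N[x]$. The non-neighbors
on $C$ of a vertex of $N(x)\sm V(C)$ form a clique, so such a vertex has at
least three neighbors on $C$. It follows that $x$ is locally 2-connected, that
each vertex of $N(x)$ has two nonadjacent neighbors on $C$, and that any two
nonadjacent vertices of $N(x)$ have a common neighbor on $C$. We also have:
\begin{enumerate}
\item[(a)] for $w\in N(x)$, the set $N(w)\sm K$ is a clique;
\item[(b)] if $u\notin K$ has a neighbor $y\in N(x)$, then $u$ has two
neighbors on $C$.
\end{enumerate}
Here (a) holds because there is no claw at $w$. For (b), the vertex $u$ is
adjacent to one of two nonadjacent neighbors of $y$ on $C$, say $w$, and for
the same reason to a neighbor of $w$ on $C$.

Let $F\in\cT$ be induced in $G^*_x$. We find an induced copy of $F$ in $G$.
Since $G$ contains an induced $P_3$ and a triangle, we may assume
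$|V(F)|\geq4$. The set $T=V(F)\cap K$ is a clique of $F$. We may assume that it
is not a clique of $G$, so $|T|\in\{2,3\}$.

No component of $F-T$ is adjacent to two vertices of $T$. Otherwise $F$ has a
triangle $yy't$ with $T=\{y,y'\}$, and a fourth vertex $r$ of $F$ is adjacent
to exactly one of $y,y',t$. This contradicts (a) or gives the claw
$(t;y,y',r)$. By (a), each vertex of $T$ is adjacent to at most one component
of $F-T$. Call it \emph{active} if it is adjacent to one. Three active vertices
would have three pairwise nonadjacent neighbors outside $K$. By (a) and (b),
these would have six distinct neighbors on $C$. So one or two vertices are
active.

\medskip\noindent
\textbf{Case 1:} \emph{exactly one vertex $y\in T$ is active.}
If $|T|=2$, replace $T$ by $\{y,x\}$. Let $|T|=3$, so that $y$ has exactly one
neighbor $u$ in $F-T$, and choose $t\in T\sm\{x,y\}$. If $t$ is adjacent to
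$y$, replace $T$ by $\{y,t,x\}$. Otherwise let $z\in N(x)$ be a common neighbor
of $y$ and $t$. The only possible neighbor of $z$ in $F-T$ is $u$, as any other
neighbor $r$ gives the claw $(z;y,t,r)$. Replace $T$ by $\{z,t,x\}$ if $z$ is
adjacent to $u$, and by $\{y,z,x\}$ if it is not.

\medskip\noindent
\textbf{Case 2:} \emph{two vertices $y_1,y_2\in T$ are active.}
Let $F_k$ be the component of $F-T$ adjacent to $y_k$. Let $U_k$ be the set of
neighbors of $y_k$ in $F_k$, and let $U_k^*$ consist of those vertices of $U_k$
whose degree in $F$ is largest. It suffices to find adjacent
$w_1,w_2\in N(x)$ whose sets of neighbors in $F-T$ are $U_1$ and $U_2$,
respectively. We can then replace $T$ by $\{w_1,w_2\}$ or $\{w_1,w_2,x\}$. So
we may assume that $y_1$ and $y_2$ are nonadjacent. Let $Z$ be the set of their
common neighbors in $N(x)$.

Suppose that some $z\in Z$ has a neighbor $t\in U_2^*$. By (a), the neighbors
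of $z$ in $F-T$ lie in $F_2$. Since there is no claw $(z;y_1,y_2,r)$, they lie
in $U_2$. If $z$ is complete to $U_2$, take $w_1=y_1$ and $w_2=z$. Otherwise
$U_2=\{t,t'\}$, the vertex $z$ is not adjacent to $t'$, and $|T|=2$. A third
neighbor $r$ of $t$ in $F$ would give the claw $(t;z,t',r)$. So $t$, and hence
also $t'$, has degree 2 in $F$. Then $V(F_1)\cup\{y_1,z,y_2,t\}$ induces a copy
of $F$.

By symmetry, we may now assume that $Z$ is anticomplete to $U_1^*\cup U_2^*$.
Then $Z$ is a clique, as there is no claw at $y_1$. The sets
$N_1=N(x)\sm N[y_2]$ and $N_2=N(x)\sm N[y_1]$ are disjoint cliques, as there is
no claw at $x$. Thus $N_1,Z,N_2$ properly color the complement of $C$, which is
a 5-cycle. In a proper 3-coloring of a 5-cycle, each color appears on a vertex
whose two neighbors have different colors. Hence some $z\in Z\cap V(C)$ has
non-neighbors $w_1\in N_1$ and $w_2\in N_2$ on $C$, and $w_1,w_2$ are adjacent.
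Note that $w_k\neq y_k$, so $w_k$ is adjacent to $y_k$.

The vertex $w_k$ is adjacent to every $u\in U_k^*$, since otherwise
$(y_k;w_k,z,u)$ is a claw. By (a), its neighbors in $F-T$ lie in $F_k$. They
lie in $U_k$, since any other neighbor $r$ gives the claw
$(w_k;r,y_k,w_{3-k})$. Finally, let $t\in U_k\sm U_k^*$. The vertex
$u\in U_k^*$ then has a neighbor $r$ in $F_k-U_k$, and since $(u;w_k,t,r)$ is
not a claw, $w_k$ is adjacent to $t$. So $w_1,w_2$ are as required.
\end{proof}

\begin{proposition}\label{join}
Let $G$ be 3-connected and claw-free, and let $V(G)$ be partitioned into $U$
and $U'$. Suppose that $X\subsetneq U$ and $X'\subsetneq U'$ are such that
$X\cup X'$ is a clique containing all edges between $U$ and $U'$. Let $G_U$ and
$G_{U'}$ arise from $G$ by making $X\cup U'$ and $X'\cup U$, respectively, a
clique. Then both graphs are 3-connected and claw-free, and
$\cT(G_U)\cup\cT(G_{U'})\subseteq\cT(G)$. If both have the property $\Pi$, then
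so does $G$.
\end{proposition}

\begin{proof}
Both $X$ and $X'$ are cutsets, so each has at least three vertices. The graph
$G_U$ arises from the induced subgraph $\la U\cup X'\ra$ of $G$ by adding twins
of the vertices of $X'$. Hence it is claw-free. A member of $\cT$ contains at
most three mutual twins, so $\cT(G_U)\subseteq\cT(G)$. As a spanning supergraph
of $G$, the graph $G_U$ is 3-connected. The same applies to $G_{U'}$.

Suppose both graphs have $\Pi$. The vertices of $U'$ are simplicial in $G_U$,
so they can be bypassed on any path or cycle. Bypassing all but one of them on
a hamiltonian cycle shows that $\la U\ra$ has a hamiltonian path with both ends
in $X$. Likewise $\la U'\ra$ has a hamiltonian path $P$ with both ends in $X'$.
Together they give a hamiltonian cycle of $G$.

Now let both graphs be Hamilton-connected. For $a,b\in U$, take a hamiltonian
$(a,b)$-path of $G_U$, bypass all but one vertex of $U'$, and replace that
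vertex by $P$. The case $a,b\in U'$ is symmetric. For $a\in U$ and $b\in U'$,
a hamiltonian $(a,b)$-path of $G_U$ gives a hamiltonian path of $\la U\ra$ from
$a$ to $X$. Similarly $\la U'\ra$ has one from $b$ to $X'$, and we join the
two.
\end{proof}

Let $(S,A,B)$ be a strip in a composition $G$. Let $X$ be the set of vertices
outside $S$ in the hub of $A$, with $X=\emptyset$ if $A=\emptyset$. Define $Y$
from $B$ in the same way. The sets $X$ and $Y$ may intersect. We call the strip
\emph{solid} if
\begin{enumerate}
\item[(R1)] $A$ and $B$ are disjoint and belong to different hubs, $X$ and $Y$
are nonempty, $\max\{|X|,|Y|\}\geq2$, and $G-S$ is connected;
\item[(R2)] $S$ is not a clique, and it has an ordering $v_1,\dots,v_n$ with
$v_1,v_2\in A$ and $v_{n-1},v_n\in B$ in which $v_i$ is adjacent to $v_j$
whenever $0<|i-j|\leq2$.
\end{enumerate}

\begin{proposition}\label{replace}
Let $G$ be a 3-connected composition of strips without the property $\Pi$, and
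let one of its strips be solid. Then there is a 3-connected composition $G'$ of
the same order and with more strips such that $G'$ does not have $\Pi$,
$\cT(G')\subseteq\cT(G)$, and $G'\not\simeq L(W^+)$.
\end{proposition}

\begin{proof}
Let $(S,A,B)$ be solid. If $\Pi$ is Hamilton-connectedness, fix vertices $a,b$
such that $G$ has no hamiltonian $(a,b)$-path. Let $d\geq2$ be the least number
of vertices of a path from $A$ to $B$ in $\la S\ra$. The vertices with odd and
with even indices form two disjoint such paths, so $n\geq2d$.

Write $S[p,q]=\{v_p,\dots,v_q\}$. If $p<q$, going up from $v_p$ in steps of two
and returning through the skipped vertices gives a spanning path of $S[p,q]$
from $v_p$ to $v_{p+1}$. We call this path, and its mirror image from $v_q$ to
$v_{q-1}$, a \emph{zigzag}.

\medskip\noindent
\textbf{The replacement.}
A \emph{chain} consists of disjoint cliques $Q_1,\dots,Q_d$, its \emph{layers},
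each of size at least two. Consecutive layers are complete to each other, and
other pairs of layers are anticomplete. We define a graph $S'$ on $n$ vertices
with two disjoint cliques $A',B'$ as follows.
\begin{description}
\item[Type 1:] $d\geq3$. Let $S'$ be a chain with $|Q_2|=2$, and put $A'=Q_1$,
$B'=Q_d$.

\item[Type 2:] $d=2$ and $n=4$. Then $v_1v_4$ is the only non-edge of $S$. Let
$S'$ be the 4-cycle $a_1a_2b_2b_1$, and put $A'=\{a_1,a_2\}$,
$B'=\{b_1,b_2\}$.

\item[Type 3:] $d=2$, $n\geq5$, and a vertex of one end has two non-neighbors
in the other end. We may assume that
\begin{equation}\label{type3}
\begin{split}
&\text{some vertex of $A$ has two non-neighbors in $B$, and}\\
&\text{some vertex of $B$ has a neighbor and a non-neighbor in $A$.}
\end{split}
\end{equation}
Indeed, if the first condition holds and the second fails, then $B$ contains a
vertex anticomplete to $A$ and a vertex complete to $A$, and both conditions
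hold after exchanging the ends. Let $S'$ be a chain with $|Q_1|=2$ together
with a vertex $q_0$ whose neighborhood is $Q_1$. Put $A'=Q_1\cup\{q_0\}$,
$B'=Q_2$.

\item[Type 4:] $d=2$, $n\geq5$, and Type 3 does not apply. Let $S'$ be a chain
with $|Q_1|=2$, and put $A'=Q_1$, $B'=Q_2$.
\end{description}
If $a,b\in S$ in Type 4, we first exchange the ends, if necessary, so that
\begin{equation}\label{type4}
\text{$S$ can be partitioned into two paths that start at $a,b$ and end in
$B$.}
\end{equation}
Let us check that this is possible. Every vertex of either end has a neighbor
in the other, so by (S1) each vertex of $S\sm(A\cup B)$ is adjacent to all other
vertices of $S$. Hence every vertex of $S$ has at most one non-neighbor in $S$.
Let $\{a,b\}=\{v_j,v_k\}$ with $j<k$. It suffices to cover some $S[1,l+1]$ by
two disjoint paths from $v_j,v_k$ to $v_l,v_{l+1}$, since both can then be
continued in steps of two.

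If $j=1$, use $v_1\dots v_{k-1}$ and $v_k$. If $j\geq2$ and $k\geq j+2$, use
the zigzag of $S[1,j]$ from $v_j$ followed by $v_{j+1}\dots v_{k-1}$, and the
path $v_k$. The case $k=n$ is the mirror image of $j=1$. In the remaining case
$k=j+1\leq n-1$, and since $n\geq5$ we may assume $j\geq3$ by symmetry. Then
$v_{j+2}$ is adjacent to $v_1$ or to $v_{j-1}$. So it can be appended to
$v_jv_{j-1}\dots v_1$ or to the zigzag of $S[1,j]$, and $v_{j+1}$ is the second
path. This proves \eqref{type4}.

Let $G'$ arise from $G-S$ and $S'$ by making $A'$ complete to $X$ and $B'$
complete to $Y$. Then $G'$ is a composition in which each vertex of $S'$ is a
separate strip. The new hubs are the sets $Q_t\cup Q_{t+1}$, or the two sets
$\{a_k,b_k\}$ in Type 2. So $G'$ has more strips than $G$.

The graph $L(W^+)$ has no twins, and it satisfies $|N[u]\sm N[v]|=3$ whenever
$u$ is nonsimplicial and $v\in N(u)$. In Types 1, 3 and 4 the graph $G'$ has
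twins, and in Type 2 we have $N[a_1]\sm N[a_2]=\{b_1\}$ with $a_1$
nonsimplicial. Hence $G'\not\simeq L(W^+)$.

\medskip\noindent
\textbf{Connectivity.}
Let $T$ be a set of two vertices of $G'$. If $|T\cap S'|\leq1$, then $S'-T$ is
connected and meets both $A'$ and $B'$. Since $G-(T\sm S')$ is connected, so is
$G'-T$. If $T\subseteq S'$, then every component of $S'-T$ meets $A'\cup B'$,
and $G'-T$ is connected by (R1). So $G'$ is 3-connected.

\medskip\noindent
\textbf{Induced subgraphs.}
We first show the following, where distances are measured in $\la S\ra$.
\begin{enumerate}
\item[$(*)$] For $1\leq s\leq d$ there are adjacent vertices $y,y'\in S$ at
distance $s-1$ from $A$, and shortest paths from $A$ to them of the form
$x_1\dots x_{s-1}y$ and $x_1\dots x_{s-1}y'$. The same holds for $B$.
\end{enumerate}
For $s=1$ take $v_1,v_2$. For $s\geq2$ let $j$ be the largest index such that
$v_j$ is at distance at most $s-2$ from $A$. Then $v_j\notin B$, so
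$j\leq n-2$, and we take $x_{s-1}=v_j$, $y=v_{j+1}$, $y'=v_{j+2}$.

Let $F\in\cT$ be induced in $G'$. By Theorem~\ref{shepherd}, $G$ contains an
induced net, so we may assume $|V(F)|\geq5$. Put $F_0=V(F)\cap V(S')$. To find
$F$ in $G$, it suffices to find an induced copy of $F_0$ in $S$ with the same
adjacencies to $F-F_0$.

In Type 2, the set $F_0$ omits a vertex of the 4-cycle. So it embeds in
$\{v_1,v_2,v_4\}$ or in $\{v_1,v_3,v_4\}$, with $A'$ going to $A$ and $B'$ to
$B$.

Consider Type 3 with $q_0\in F_0$. If $Q_1\subseteq F_0$, then $q_0$ is the
only further neighbor of these twins, and $F$ is a triangle. If $F_0$ contains
one vertex of $Q_1$ and two of $Q_2$, then $F$ avoids $X\cup Y$ and has four
vertices. So, apart from $q_0$, the set $F_0$ has at most one vertex in each
layer, or it has exactly two vertices, both in $Q_2$. In either case
\eqref{type3} provides the copy.

In all other cases $F_0$ lies in the chain. Call a layer \emph{doubled} if it
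contains two vertices of $F$. These are twins, and so they have only one
further neighbor in $F$.

Suppose first that $V(F)=F_0$. Then $F$ occupies $s\leq d$ consecutive layers,
and only the first and the last can be doubled. If at most one is doubled,
$(*)$ gives a copy of $F$. If both are, then $s\geq3$. By (R1) and symmetry we
may assume $|X|\geq2$. Take two vertices of $X$ and the configuration of $(*)$
for $s-1$. This configuration avoids $B$, so together they induce $F$.

Suppose now that $V(F)\neq F_0$. Each component of $\la F_0\ra$ has a neighbor
in $F-F_0$, either in $X$ through $Q_1$ or in $Y$ through $Q_d$. Consider a
component of the first kind. It occupies $Q_1,\dots,Q_s$ for some $s$, and only
$Q_s$ can be doubled.
\begin{itemize}
\item If $s=d$ and $Q_d$ is not doubled, replace the component by a shortest
path from $A$ to $B$.
\item Otherwise replace it by the configuration of $(*)$, omitting $y'$ if
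$Q_s$ is not doubled. For $s<d$ this avoids $B$. For $s=d$ the layer $Q_d$ is
doubled, so $F$ avoids $Y$.
\end{itemize}
In both cases the adjacencies to $F-F_0$ are preserved. A component of the
second kind is treated symmetrically. If there are two components, occupying
$s$ and $s'$ layers, then $s+s'\leq d-1$. Their copies are then disjoint and
anticomplete, since otherwise $\la S\ra$ has a path from $A$ to $B$ on at most
$s+s'$ vertices. Hence $\cT(G')\subseteq\cT(G)$.

\medskip\noindent
\textbf{The property $\Pi$.}
Let $\{c,c'\}$ be $Q_2$ in Type 1, $\{a_2,b_1\}$ in Type 2, and $Q_1$ in Types
3 and 4. The other vertices of $S'$ form two anticomplete sets $L$ and $R$ with
$L\cap B'=R\cap A'=\emptyset$. Here $R\neq\emptyset$, and $L\neq\emptyset$
except in Type 4.

Suppose that $G'$ has $\Pi$. If $\Pi$ is hamiltonicity, let $P$ be a
hamiltonian cycle of $G'$. Otherwise let $P$ be a hamiltonian path of $G'$
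between $a$ and $b$, where we use $c$ in place of one of them if exactly one
lies in $S$, and $c,c'$ if both do. We turn $P$ into a hamiltonian cycle or
$(a,b)$-path of $G$, which is a contradiction.

A \emph{segment} is a maximal subpath of $P$ in $S'$. A \emph{terminal} segment
contains an end of $P$, and $P$ leaves it once, through $A'$ or through $B'$.
Any other segment is left twice. It is an \emph{$A$-loop} if both exits are
through $A'$, a \emph{$B$-loop} if both are through $B'$, and a \emph{passage}
otherwise. Every passage contains $c$ or $c'$, so there are at most two
passages and terminal segments in total.

A loop can be replaced by the edge joining its two neighbors on $P$, because
$X$ and $Y$ are cliques. It is therefore enough to partition $S$ into paths
that take over the roles of the terminal segments, the passages, and possibly
one loop. We shall use that $S[p,q]$ has a spanning path from any of its
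vertices $v_k$ to $v_p$ or $v_{p+1}$. For $k=p<q$ it is a zigzag, for $k=q$ it
is $v_q\dots v_p$, and otherwise it is the zigzag of $S[k,q]$ followed by
$v_{k-1}\dots v_p$. The mirror statement also holds.

\smallskip\noindent
\emph{No terminal segment.} Two passages are replaced by the paths of odd and
of even indices, and a single passage by $v_1\dots v_n$. If there is no
passage, replace one loop by a zigzag of $S$.

\smallskip\noindent
\emph{One terminal segment.} Let $v_j$ be the prescribed end in $S$. By
symmetry, assume that the segment is left through $A'$. If there is no passage,
use a spanning path of $S$ from $v_j$ to $v_1$ or $v_2$. If there is one,
replace the terminal segment by $v_jv_{j-2}\dots$, ending at $v_1$ or $v_2$,
and the passage by the remaining vertices in increasing order.

\smallskip\noindent
\emph{Two terminal segments.} Let $\{a,b\}=\{v_j,v_k\}$ with $j<k$. There is no
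passage, and it does not matter which of $a,b$ is assigned to which terminal
segment. If one segment is left through $A'$ and the other through $B'$, use
$v_j\dots v_1$ and a spanning path of $S[j+1,n]$ from $v_k$ to $v_{n-1}$ or
$v_n$.

Suppose both are left through $A'$. A terminal segment that enters $R$ stays in
$R$ and is left through $B'$. So neither of them meets $R$, and since
$R\neq\emptyset$, there is a $B$-loop. Replace the terminal segments by
$v_jv_{j-2}\dots$ and $v_kv_{k-1}\dots v_{j+1}v_{j-1}v_{j-3}\dots$, which cover
$S[1,k]$ and end at $v_1$ and $v_2$. Replace the $B$-loop by the zigzag of
$S[k+1,n]$ from $v_n$ if $k\leq n-2$, by $v_n$ if $k=n-1$, and by an edge if
$k=n$.

Finally, suppose both are left through $B'$. If $L\neq\emptyset$, this is the
mirror image of the previous situation. If $L=\emptyset$, we are in Type 4 and
use \eqref{type4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
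Denote the given graph by $G_0$. If $G_0\simeq L(W^+)$, take $G'=G_0$.
Otherwise let $\cC$ be the class of 3-connected claw-free graphs $G$ of order
$|V(G_0)|$ that do not have $\Pi$, satisfy $\cT(G)\subseteq\cT(G_0)$, and are
not isomorphic to $L(W^+)$. Then $G_0\in\cC$. By Theorem~\ref{shepherd}, every
member of $\cC$ contains an induced net. By Lemma~\ref{netfree}, none is a
fuzzy circular interval graph.

Take a member of $\cC$ with the most edges. If some neighborhood $N(x)$
contained an induced $C_5$, the local completion at $x$ would be in $\cC$ by
Proposition~\ref{wheel} and Theorem~\ref{completion}. (It has a simplicial
vertex of degree at least 5, so it is not $L(W^+)$.) Hence this member is
quasi-line by Theorem~\ref{fouquet}, and it is a composition of strips by
Theorem~\ref{structure}.

Now choose $G\in\cC$ and a representation of $G$ as a composition so that the
number of strips is maximum and, subject to this, $|E(G)|$ is maximum. We show
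that all strips are single vertices, which proves the theorem. Suppose that
$(S,A,B)$ is a strip with $|S|\geq2$, and let $S^+$, $V_0,\dots,V_{m+1}$, $X$
and $Y$ be as above. By Proposition~\ref{replace}, it is enough to prove that
this strip is solid.

\begin{claim}\label{c1}
Let $V(G)$ be partitioned into nonempty unions of strips $U,U'$ such that only
one hub meets both. Then this hub contains $U$ or $U'$.
\end{claim}

Otherwise Proposition~\ref{join} applies, and one of $G_U,G_{U'}$, say $G_U$,
does not have $\Pi$. It has twins, so it is not $L(W^+)$ and belongs to $\cC$.
It is a composition in which each vertex of $U'$ is a separate strip. So it has
at least as many strips as $G$ and more edges, a contradiction.

\medskip
For $1\leq j<m$, call the \emph{gap} after $V_j$ \emph{clean} if the edges of
$S^+$ between $V_0\cup\dots\cup V_j$ and $V_{j+1}\cup\dots\cup V_{m+1}$ form a
complete bipartite graph, possibly empty.

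\begin{claim}\label{c2}
$A\cap B=\emptyset$, no gap is clean, and $S$ is not a clique of $S^+$.
\end{claim}

In each case we represent $G$ with more strips, using that induced subgraphs of
$S^+$ inherit (S1) and (S2). If $v\in A\cap B$, then $S=A\cup B$, and $v$ can
be made a separate strip lying in the hubs of both ends. So
$A\cap B=\emptyset$.

Suppose the gap after $V_j$ is clean. Let $D$ and $D'$ be the left and the
right side of the bipartite graph, both empty if it has no edges. By (S1),
$D\cup D'$ is a clique. Put $S_1=V_1\cup\dots\cup V_j$ and $S_2=S\sm S_1$. If
$z_A\in D$, then $S_1\cup D'=A$, and we split $S$ into the strips
$(S_1,S_1,\emptyset)$ and $(S_2,D',B)$, with $S_1$ and $D'$ in the hub of $A$.
The case $z_B\in D'$ is symmetric. Otherwise we split $S$ into $(S_1,A,D)$ and
$(S_2,D',B)$, with the new hub $D\cup D'$. Here a vertex of $D'$, respectively
$D$, serves as the new extreme vertex, or an isolated vertex does if these sets
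are empty.

Finally, if $S$ is a clique, we make it a new hub and make each of its vertices
a separate strip. This proves Claim~\ref{c2}.

\medskip
By (S1), a gap between anticomplete consecutive classes is clean. Since
Claim~\ref{c2} applies to every strip with at least two vertices, all strips
are connected.

\begin{claim}\label{c3}
Condition {\rm(R1)} holds.
\end{claim}

We have $A\cap B=\emptyset$ by Claim~\ref{c2}. We show that if any other part
of (R1) fails, then $V(G)=S\cup X\cup Y$.
\begin{itemize}
\item Suppose both ends belong to the same hub, or one of $X,Y$ is empty. Then
at most one hub meets both $S$ and $V(G)\sm S$. This hub does not contain $S$,
since otherwise each vertex of $S$ could be made a separate strip, using that
hub and at most one other. So $V(G)=S\cup X\cup Y$ by Claim~\ref{c1}.
\item Suppose that this is not the case and $G-S$ is disconnected. Then it has
two components, containing $X$ and $Y$ respectively, and each is a union of
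strips. By Claim~\ref{c1} they equal $X$ and $Y$.
\item If $|X|=|Y|=1$, then $X\cup Y$ is not a cutset, so $V(G)=S\cup X\cup Y$.
\end{itemize}
In each case $G$ arises from $S^+$ by replacing $z_A,z_B$ with possibly empty
cliques of twins $X,Y$ and then doing one of the following: nothing; joining
$X$ to $Y$; identifying $X$ with $Y$; or identifying $X$ with $Y$ and joining
$A$ to $B$. Bend the line representing $S^+$ into a circle. In the last three
cases, respectively, add a short interval from $Y$ to $X$, map $X=Y$ to one
point, or do the latter and also merge the two intervals containing this point.
This shows that $G$ is a fuzzy circular interval graph, a contradiction.

\begin{claim}\label{c4}
Condition {\rm(R2)} holds.
\end{claim}

By Claim~\ref{c3}, $A$ and $B$ are nonempty, so $m\geq2$. In view of
Claim~\ref{c2}, it suffices to order $V(S^+)$, from $z_A$ to $z_B$, so that
vertices at most two positions apart are adjacent.

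Suppose first that some consecutive classes $V_j,V_{j+1}$ are mixed. By (S1),
every edge from an earlier class to $V_j\cup\dots\cup V_{m+1}$ ends in $V_j$.
By (S2), each earlier class is complete or anticomplete to $V_j$. So the gap
before $V_j$ would be clean if $j>1$. Hence $j=1$, and symmetrically $j+1=m$.
Thus $A=V_1$ and $B=V_2$. If the edges between $A$ and $B$ formed a forest of
stars, these stars could be made new hubs and each vertex of $S$ a separate
strip. So these edges contain a path $\alpha\beta\alpha'\beta'$ with
$\alpha,\alpha'\in A$. List $A$ ending with $\alpha,\alpha'$, and then $B$
starting with $\beta,\beta'$. This is the required ordering.

We may now assume that any two consecutive classes are complete to each other.
Let $V_j=\{v\}$ with $1\leq j\leq m$. If $V_{j-1}$ and $V_{j+1}$ were
anticomplete, then by (S1) all edges across either side of $V_j$ would contain
$v$. Since $m\geq2$, this would give a clean gap. So there is an edge between
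$V_{j-1}$ and $V_{j+1}$. List the classes in their order. Whenever
$|V_j|=1$ and $V_{j-1},V_{j+1}$ are mixed, make the last vertex of $V_{j-1}$
adjacent to the first vertex of $V_{j+1}$ by a suitable choice of the orders
within these two classes. By (S2), each class is subject to at most one such
requirement. This is the required ordering, and Claim~\ref{c4} follows.

\medskip
Thus $(S,A,B)$ is solid, and Proposition~\ref{replace} gives a member of $\cC$
with more strips. This contradiction completes the proof.
\end{proof}

\section{Concluding remarks}\label{remarks}

\noindent
\textbf{1.} We have not decided whether the statements in
Corollary~\ref{gamma5} are true. What remains is a question about multigraphs.
The graph $L(H)$ contains an induced $\Gamma_5$ exactly when $H$ contains a
path $u_0\dots u_6$ together with two further edges at $u_0$ and two at $u_6$,
such that the other ends of these four edges are off the path and the two pairs
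have no vertex in common. To prove statement $(ii)$, one has to find this
configuration in every multigraph whose line graph is 3-connected, not
Hamilton-connected, and different from $L(W^+)$.

\medskip\noindent
\textbf{2.} Theorem~\ref{main} is a reduction rather than a closure. The
operations in Propositions~\ref{wheel} and~\ref{join} only add edges, but the
one in Proposition~\ref{replace} may also delete some. We do not claim that the
closure of Theorem~\ref{closure}, defined with $\Gamma_i$ in place of
$\Gamma_3$, is always a line graph. Proposition~\ref{wheel} and
Theorem~\ref{fouquet} do show that for a 3-connected graph it is always
quasi-line.

\end{document}
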